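\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\RR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\USp}{\mathrm{Sp}}
\newcommand{\UU}{\mathrm U}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Optimal constants in interpolation inequalities\\ on the classical compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
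We determine the optimal constant in Beckner's interpolation inequalities on the groups $\SO(N)$, $\SU(N)$ and $\USp(N/2)$ of large dimension $d$, outside a window of size $O(1/d)$ at the logarithmic endpoint $p=2$. The constant is exactly the spectral gap if $1\le p\le2-10/d$, and the Euler-Lagrange equation is then rigid up to the threshold of linear instability. The order of the window is sharp: the constant is smaller than the gap if $2-2/d\le p\le2$. At the endpoint, we prove that the logarithmic Sobolev constant lies asymptotically between $7/8$ and $11/12$ of the gap, whereas the Ricci curvature gives $1/2$. The proofs combine the \emph{carr\'e du champ} method with a Bochner formula for the full curvature tensor and with a cubic identity for the gradient, seen as a matrix.
\end{abstract}

\section{A family of interpolation inequalities on the classical groups}\label{Sec:Intro}

Let $G\subset\UU(N)$ be one of the groups $\SO(N)$, $\SU(N)$ or, for $N$ even, $\USp(N/2)$, with $N\ge5$. We give its Lie algebra $\g$ the scalar product $X\cdot Y=-\tr(XY)$ and $G$ the associated bi-invariant metric. Integrals and norms $\|\cdot\|_p$ refer to the Haar probability measure. The dimension $d$ of $G$, the first positive eigenvalue $\lambda=d/N$ of $-\Delta$ and the constant Ricci curvature $\rho$ are
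\[
\begin{array}{c|ccc}
 &\SO(N)&\SU(N)&\USp(N/2)\\\hline
d&N(N-1)/2&N^2-1&N(N+1)/2\\
\lambda&(N-1)/2&N-1/N&(N+1)/2\\
\rho&(N-2)/4&N/2&(N+2)/4
\end{array}
\]
Consider the \emph{interpolation inequalities}
\begin{equation}\label{Ineq}
\|\nabla u\|_2^2\ge\Lambda_p\,\mathcal E_p[u]\quad\forall\,u\in\mathrm H^1(G)\,,
\end{equation}
where
\[
\mathcal E_p[u]:=\frac{\|u\|_2^2-\|u\|_p^2}{2-p}\quad\mbox{if}\quad1\le p<2\,,\qquad\mathcal E_2[u]:=\frac12\int_Gu^2\,\log\frac{u^2}{\|u\|_2^2}\,,
\]
and $\Lambda_p=\Lambda_p(G)$ is the largest admissible constant. This family was introduced by W.~Beckner in~\cite{Beckner} for the Gaussian measure. It connects the Poincar\'e inequality, for which $\Lambda_1=\lambda$, with the \emph{logarithmic Sobolev inequality} at $p=2$. Perturbing a constant by a first eigenfunction shows that $\Lambda_p\le\lambda$. The problem is to decide when this spectral bound is the true constant, as it is on the round spheres, and how far from it the constant is otherwise.

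The criterion of D.~Bakry and M.~\'Emery~\cite{BE} gives $\Lambda_p\ge d\,\rho/(d-1)$. The best estimate that we have found in the literature is
\begin{equation}\label{Known}
\Lambda_p\ge(1-\theta)\,\lambda+\theta\,\frac{d\,\rho}{d-1}\quad\mbox{with}\quad\theta=\frac{(d-1)^2\,(p-1)}{d\,(d+2)+p-1}\,.
\end{equation}
For $p=2$ it is due to O.~Rothaus, in his study~\cite{Rothaus} of hypercontractivity on compact Lie groups. For the other exponents, see~\cite{DEL}. Since $\rho\sim\lambda/2$, it yields $\Lambda_p/\lambda\ge(3-p)/2+o(1)$ as $N\to\infty$. Even the leading order of $\Lambda_p$ is thus left open for all $p\in(1,2]$, with an uncertainty of a factor two at $p=2$. A loss of this factor does occur on the real projective spaces of large dimension, as shown by L.~Saloff-Coste in~\cite{SC}; also see~\cite{Ji}. Our main result gives the exact constant on the classical groups, except very close to $p=2$.

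\begin{theorem}\label{Thm:Main}
There is an integer $N_0$ such that, for any $N\ge N_0$,
\[
\Lambda_p=\lambda\quad\mbox{if}\quad1\le p\le2-\frac{10}d\,,\qquad\mbox{and}\qquad\Lambda_p<\lambda\quad\mbox{if}\quad2-\frac2d\le p\le2\,.
\]
\end{theorem}

The estimate behind the first assertion also classifies the positive solutions of the Euler-Lagrange equation
\begin{equation}\label{EL}
-\,\Delta u=\frac\Lambda{2-p}\,\big(u-u^{p-1}\big)\quad\mbox{on}\quad G\,.
\end{equation}

\begin{theorem}\label{Thm:Rigidity}
Assume that $N\ge N_0$, $1<p\le2-10/d$ and $0<\Lambda\le\lambda$. Then $u\equiv1$ is the only smooth positive solution of~\eqref{EL}.
\end{theorem}

The linearized operator at $u\equiv1$ is $-\Delta-\Lambda$, so rigidity holds all the way to the onset of linear instability among perturbations of zero average. At $p=2$, neither the spectral gap nor the curvature gives the right leading order.

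\begin{theorem}\label{Thm:LSI}
In each of the three families of groups, the logarithmic Sobolev constant satisfies
\[
\frac78\le\liminf_{N\to\infty}\frac{\Lambda_2}\lambda\le\limsup_{N\to\infty}\frac{\Lambda_2}\lambda\le\frac{11}{12}\,.
\]
\end{theorem}

The two bounds differ by less than five percent. We do not find the exact asymptotic value of $\Lambda_2/\lambda$, nor do we prove that this ratio converges. We have not tried to compute $N_0$. The results have the following consequences for Haar distributed random matrices.

\begin{corollary}\label{Cor:Main}
For any $1$-Lipschitz function $F$ on $G$ and any $r>0$, the set $\{F\ge\int_GF+r\}$ has measure at most $\exp\big(-(\frac7{16}-o(1))\,\lambda\,r^2\big)$, where $o(1)$ depends only on $N$. On the unitary group with the same metric,
\[
N\ge\Lambda_p(\UU(N))\ge\Lambda_p(\SU(N))\quad\forall\,p\in[1,2]\,.
\]
In particular $\Lambda_2(\UU(N))\ge(\frac78-o(1))\,N$.
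\end{corollary}

The curvature bound of M.~Gromov and V.~Milman~\cite{GM} has $1/4$ in place of $7/16$. For $\UU(N)$, the bound $\Lambda_2\ge N/6$ was deduced from the case of $\SU(N)$ in~\cite{MM}.

\medskip Our proofs rely on the \emph{carr\'e du champ} method of~\cite{BE}, for which~\cite{BGL} is a general reference. This method produces the square of a Hessian, whose trace free part is usually dropped. On $G$ that part is worth as much as the Ricci term. We recover it from a Bochner formula involving the whole curvature tensor. Formulas of this kind go back to Y.~Matsushima~\cite{Matsushima} and were developed for harmonic maps in~\cite{MSY}. Here the formula has to be integrated against a weight which depends on the unknown function, and cubic terms appear. The main observation is that these terms are controlled by the divergence of the \emph{matrix cube} of the gradient. Everything is then reduced to the sign of an explicit quadratic form. To pass from the flow to the elliptic equation, we use the generator of the flow as a test function, as in~\cite{DEL,DELM}.

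Section~\ref{Sec:Upper} contains the upper bounds on $\Lambda_p$. In Section~\ref{Sec:Strategy} we reduce the lower bounds for $p<2$ to a single integral inequality. It is proved in Section~\ref{Sec:BE}, which completes the proofs of Theorems~\ref{Thm:Main} and~\ref{Thm:Rigidity}. The endpoint $p=2$ requires a localized form of the computation, which is given in Section~\ref{Sec:LSI}. Unless a dependence is indicated, the constants in $O(\cdot)$ are absolute.

\section{Failure of the spectral bound near the endpoint}\label{Sec:Upper}

We test~\eqref{Ineq} with functions of the eigenvalues, following the random matrix approximation used in~\cite{Biane,HPU} for free logarithmic Sobolev inequalities. For $U\in G$, let $L_U$ be the empirical measure of its $N$ eigenvalues $e^{i\theta}$. The logarithmic energy of a probability measure $\sigma$ on the circle is
\[
\mathsf H(\sigma):=-\iint\log|e^{i\theta}-e^{i\theta'}|\,d\sigma\,d\sigma=\sum_{n\ge1}\frac{|\widehat\sigma(n)|^2}n\,.
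\]
We use the following known consequence of the large deviation principle for $L_U$.

\begin{proposition}\label{Prop:LDP}
Let $V$ be an even continuous function on the circle, $\sigma_V$ the unique maximizer of $\int V\,d\sigma-\mathsf H(\sigma)$, and $F(U):=d\int V\,dL_U$. As $N\to\infty$, $\frac1d\log\int_Ge^F$ converges to the maximum value, and $L_U$ converges weakly to $\sigma_V$, in probability with respect to the density $e^F/\int_Ge^F$.
\end{proposition}

For $\SU(N)$, see~\cite[Theorem~1.2]{HPU}. For the other groups, Weyl's formula shows that the cosines of the $\lfloor N/2\rfloor$ free eigenangles form a unitary Jacobi ensemble with exponents $\pm1/2$. Its large deviations are given in~\cite{BL} for general Bernstein-Markov reference measures; also see~\cite{HP}. The normalization follows from $\lfloor N/2\rfloor^2\sim d/2$ and $2\,|\cos\theta-\cos\theta'|=|e^{i\theta}-e^{i\theta'}|\,|e^{i\theta}-e^{-i\theta'}|$.

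\begin{proposition}\label{Prop:Upper}
We have $\limsup_{N\to\infty}\Lambda_2/\lambda\le11/12$. If $N$ is large enough, then $\Lambda_p<\lambda$ for all $p\in[2-2/d,2]$.
\end{proposition}

\begin{proof}
Let $\varphi=1+\sum_{n\ge1}a_n\cos n\theta$ be a nonnegative trigonometric polynomial. Set $\widetilde\varphi=\sum a_n\sin n\theta$, $\sigma=\varphi\,\frac{d\theta}{2\pi}$ and $V=\sum\frac{a_n}n\cos n\theta$. The Fourier expression of $\mathsf H$ shows that $\sigma_V=\sigma$ and $\int V\,d\sigma=2\,\mathsf H$, where $\mathsf H=\mathsf H(\sigma)=\sum a_n^2/(4n)$. Take $u^2=e^F/\int_Ge^F$. The function $\frac1d\log u^2$ is bounded uniformly in $N$. By Proposition~\ref{Prop:LDP}, it converges to $\mathsf H$ in probability with respect to the density $u^2$. Hence, if $p\le2$ and $(2-p)\,d\to c\in[0,2]$, then
\[
\frac1d\,\mathcal E_p[u]\to\frac{1-e^{-c\,\mathsf H/2}}c\,.
\]
The limit is understood as $\mathsf H/2$ if $c=0$, and it is decreasing in $c$.

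Since $F=\lambda\sum\frac{a_n}n\operatorname{Re}\tr U^n$, its derivative in the direction $X\in\g$ is $\frac\lambda2\sum a_n\tr\big((U^n-U^{-n})\,X\big)$. Thus $|\nabla F|^2\le\lambda\,d\int\widetilde\varphi^2\,dL_U$ and
\[
\limsup_{N\to\infty}\frac4{\lambda\,d}\,\|\nabla u\|_2^2\le\mathsf I:=\int\widetilde\varphi^2\,d\sigma=\frac13\left(\int\varphi^3\,\frac{d\theta}{2\pi}-1\right).
\]
The last identity is Voiculescu's formula for the free Fisher information (see~\cite{HPU}). It holds because $(\varphi+i\,\widetilde\varphi)^3$ has average $1$. We obtain
\begin{equation}\label{Test}
\limsup_{N\to\infty}\frac{\Lambda_2}\lambda\le\frac{\mathsf I}{2\,\mathsf H}\qquad\mbox{and}\qquad\limsup_{N\to\infty}\;\sup_{2-2/d\le p\le2}\frac{\Lambda_p}\lambda\le\frac{\mathsf I}{2\,(1-e^{-\mathsf H})}\,.
\end{equation}
By taking Fej\'er means, \eqref{Test} extends to any nonconstant, even, continuous probability density~$\varphi$.

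Choose $\varphi(\theta)=\frac4\ell\,(1-\theta^2/\ell^2)_+^{1/2}$ on $[-\pi,\pi]$ with $\ell=5/2$. Then $\mathsf I=4/\ell^2-1/3=23/75$. For this semicircle law, $-\iint\log|\theta-\theta'|\,d\sigma\,d\sigma=\frac14+\log\frac2\ell$. The moments of order $2$, $4$, $6$, $8$ of $\frac2\ell\,(\theta-\theta')$ are $2$, $10$, $70$, $588$. The Taylor series of $-\log\frac{\sin(x/2)}{x/2}$ converges for $|x|<2\pi$ and has nonnegative coefficients. Keeping its first four terms, we get, with $y=(\ell/2)^2=25/16$,
\[
\mathsf H\ge\frac14+\log\frac45+\frac{2\,y}{24}+\frac{10\,y^2}{2880}+\frac{70\,y^3}{181440}+\frac{588\,y^4}{9676800}>0.1673\,.
\]
It follows that $\mathsf I/(2\,\mathsf H)<11/12$ and $2\,(1-e^{-\mathsf H})>0.308>\mathsf I$.
\end{proof}

\section{The strategy for reaching the spectral gap}\label{Sec:Strategy}

For a smooth positive function $u$ on $G$, we write
\[
u^2=e^h\,,\qquad\xi:=\nabla h\,,\qquad D:=\Delta h+|\xi|^2\,,\qquad\av\psi:=\int_G\psi\,e^h\,.
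\]
In particular $\av{|\xi|^2}=4\,\|\nabla u\|_2^2$. For $\varepsilon\in[0,1/2]$, let
\[
\mathcal D_\varepsilon[h]:=\av{\big(D-\tfrac12\,|\xi|^2\big)\,\big(D-\varepsilon\,|\xi|^2\big)}.
\]
The next lemma is the standard part of the method, see~\cite{BE,DEL}.

\begin{lemma}\label{Lem:Flow}
Let $1\le p<2$ and $\varepsilon=1-p/2$.
\begin{enumerate}
\item[(i)] If $\mathcal D_\varepsilon[h]\ge\lambda\av{|\xi|^2}$ for all smooth functions $h$, then $\Lambda_p=\lambda$.
\item[(ii)] If $u$ is a smooth positive solution of~\eqref{EL}, then $\mathcal D_\varepsilon[h]=\Lambda\av{|\xi|^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Lu:=\frac1p\,u^{1-p}\,\Delta u^p=\Delta u+(p-1)\,|\nabla u|^2/u$. We have $2\,\Delta u=u\,(D-\frac12\,|\xi|^2)$ and $2\,\mathcal Lu=u\,(D-\varepsilon\,|\xi|^2)$. Therefore
\[
\int_Gu^{p-1}\,\mathcal Lu=0\,,\qquad\int_Gu\,\mathcal Lu=-\,(2-p)\,\|\nabla u\|_2^2\,,\qquad4\int_G\Delta u\,\mathcal Lu=\mathcal D_\varepsilon[h]\,.
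\]
Testing~\eqref{EL} with $\mathcal Lu$ gives (ii). For (i), let $u^p$ evolve by the heat equation, so that $\partial_tu=\mathcal Lu$. Then
\[
\frac d{dt}\Big(\|\nabla u\|_2^2-\lambda\,\mathcal E_p[u]\Big)=-\,\frac12\,\Big(\mathcal D_\varepsilon[h]-\lambda\av{|\xi|^2}\Big)\le0\,.
\]
The differentiated quantity tends to $0$ as $t\to\infty$, hence it is nonnegative at $t=0$. The case of a general $u\in\mathrm H^1(G)$ follows by approximating $|u|$.
\end{proof}

The quantity $\mathcal D_\varepsilon[h]$ is affine in $\varepsilon$. At one end, the spectral theorem gives
\begin{equation}\label{End}
\mathcal D_{1/2}[h]=4\,\|\Delta u\|_2^2\ge\lambda\av{|\xi|^2}.
\end{equation}
It is thus enough to verify the assumption of (i) for one small value of $\varepsilon$. At the other end, with $K:=\mathrm{Hess}\,h$, Bochner's formula and an integration by parts give
\begin{equation}\label{Bochner}
\mathcal D_0[h]=\av{|K|^2+\rho\,|\xi|^2}.
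\end{equation}
So we need the Hessian to supply about one half of $\lambda\av{|\xi|^2}$. For a first eigenfunction $U\mapsto\operatorname{Re}\tr(MU)$, the Hessian is a quadratic form $X\mapsto\tr(BX^2)$ with $B$ Hermitian. No estimate can be afforded on Hessians of this type. We shall isolate the corresponding component of $K$, eliminate it by exact identities, and estimate only what remains.

\section{The \emph{carr\'e du champ} computation with the full curvature tensor}\label{Sec:BE}

\subsection{First step: a decomposition of symmetric tensors}

Let $(E_a)$ be an orthonormal basis of $\g$ and $\ad_a:=\ad E_a$. Then $\sum E_a^2=-\lambda\,\Id$ and $\sum\ad_a^2=-\kappa\,\Id$, where $\kappa:=4\,\rho$. For endomorphisms of $\g$, we denote by $M:M'$ the Hilbert-Schmidt product, by $|M|$ the associated norm and by $\|M\|$ the operator norm. Up to a constant factor, the curvature tensor acts on them by the self-adjoint operator
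\[
\RR M:=-\sum_a\ad_a\,M\,\ad_a=\kappa\,M+\frac12\sum_a\big[\ad_a,[\ad_a,M]\big]\,.
\]
In other words, $\RR=\kappa-\frac12\,\mathrm{Cas}$, where $\mathrm{Cas}$ is the Casimir operator of the action of $G$ by conjugation.

Let $\pp$ be the space of traceless Hermitian $N\times N$ matrices $B$, which are in addition real if $G=\SO(N)$, and satisfy $B^T\Omega=\Omega B$ if $G=\USp(N/2)$. Here $\Omega$ is the symplectic form. This is an irreducible real representation of $G$, and it contains the traceless part of $\xi^2$ for any $\xi\in\g$. For $B\in\pp\oplus\R\,\Id$, let $J(B)\,X$ be the orthogonal projection of $\frac12\,(BX+XB)$ on $\g$, so that
\[
J(B)\,X\cdot X=-\tr(BX^2)\,,\qquad\tr J(B)=\lambda\,\tr B\,.
\]
The space of symmetric endomorphisms of $\g$ is the orthogonal sum of $\mathcal S_0:=\R\,\Id$, of $\mathcal S_1:=J(\pp)$ and of a remainder $\mathcal S_2$. We write $M=M_0+M_1+M_2$ accordingly. Let us define $j$ and $\mu$ by
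\[
\begin{array}{c|ccc}
 &\SO(N)&\SU(N)&\USp(N/2)\\\hline
j&(N-2)/4&N/2-2/N&(N+2)/4\\
\mu&(N-4)/2&N&(N+4)/2
\end{array}
\]
and set $\nu:=\mu+(\kappa-\mu)/d$. In each of the three cases, one checks that
\begin{equation}\label{Exact}
\lambda\,\nu=\rho\,(\mu+2\,\rho)
\end{equation}
and that
\begin{equation}\label{Ratios}
\frac1\lambda\,(\kappa,\mu,\nu,j,\rho)=\big(2,1,1,\tfrac12,\tfrac12\big)+O(1/N)\,.
\end{equation}
To any $\xi\in\g$ we associate the symmetric endomorphisms
\[
Z:=\xi\otimes\xi\,,\qquad Q:=\RR Z\,,\qquad A:=J(-\xi^2)\,.
\]

\begin{lemma}\label{Lem:Algebra}
With the above notation, the following properties hold.
\begin{enumerate}
\item[(i)] If $M\in\mathcal S_1$, then $\|M\|\le|M|/\sqrt j$.
\item[(ii)] $A=\frac1N\,|\xi|^2\,\Id+j\,Z_1$ and $\tr\xi^4=\frac1N\,|\xi|^4+j\,|Z_1|^2$.
\item[(iii)] $\RR=\kappa$ on $\mathcal S_0$ and $\RR=\mu$ on $\mathcal S_1$. The space $\mathcal S_2$ is invariant, and $|\RR M|\le2\,|M|$ on it.
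\item[(iv)] $Q\,\xi=0$ and $|Q_2|^2\le\big(4+O(1/N)\big)\,\frac{\lambda^2}d\,|\xi|^4+2\,j\,|Z_1|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\in\pp$ have eigenvalues $b_i$, with $\sum b_i=0$. For $\SO(N)$ and $\USp(N/2)$, the complexification of $\g$ is respectively $\Lambda^2\C^N$ and $\mathrm{Sym}^2\C^N$. The eigenvalues of $J(B)$ are $(b_i+b_l)/2$, with respectively $i<l$ and $i\le l$. For $\SU(N)$, the map $X\mapsto\frac12\,(BX+XB)$ on $\mathfrak u(N)$ has squared Hilbert-Schmidt norm $\frac N2\tr B^2$, and the compression to $\g$ removes $\frac2N\tr B^2$. In all cases $|J(B)|^2=j\,\tr B^2$. Since $\|J(B)\|\le\max|b_i|$, this proves (i).

Regarding $J$ as a map on $\pp$, we deduce that $JJ^*M=j\,M_1$. By the definition of $J$, $J^*Z$ is the traceless part of $-\xi^2$. This proves (ii).

For an $N\times N$ matrix $B$, the sum $\sum E_aBE_a$ is equal, in the three cases, to
\[
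\tfrac12\,\big(B^T-(\tr B)\,\Id\big)\,,\qquad\tfrac1N\,B-(\tr B)\,\Id\,,\qquad-\,\tfrac12\,\big(\Omega^{-1}B^T\Omega+(\tr B)\,\Id\big)\,.
\]
Hence the Casimir operator $B\mapsto2\,\lambda\,B+2\sum E_aBE_a$ acts on $\pp$ as $N$, $2N$ and $N$. As $J$ is equivariant, $\RR=\mu$ on $\mathcal S_1$. Clearly $\RR\,\Id=\kappa\,\Id$, and $\mathcal S_2$ is invariant because $\RR$ is self-adjoint.

Next, $Q\,X\cdot X=|[\xi,X]|^2=2\tr(\xi^2X^2)-2\tr(\xi X\xi X)$. So $Q\,\xi=0$ and
\begin{equation}\label{QAC}
Q=2\,A-2\,C_\xi\,,\qquad\mbox{where}\quad C_\xi\,X\cdot Y:=\tr(\xi X\xi Y)\,.
\end{equation}
Write $M\in\mathcal S_2$ as $\sum t_i\,\xi_i\otimes\xi_i$ with orthonormal $\xi_i\in\g$. By (ii) and~\eqref{QAC}, $\RR M=-2\sum t_i\,C_{\xi_i}$. The map $X\mapsto\sum t_i\,\xi_iX\xi_i$ on all complex $N\times N$ matrices has squared Hilbert-Schmidt norm $\sum t_i\,t_l\,(\xi_i\cdot\xi_l)^2=|M|^2$. A compression to $\g\otimes\C$ does not increase this norm, which completes the proof of (iii).

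Finally $A_2=0$, so that $|Q_2|\le2\,|C_\xi|$. For $\SU(N)$ we have just seen that $|C_\xi|\le|\xi|^2$, and $\lambda^2/d=1+O(1/N)$. For the two other groups, $\lambda^2/d=\frac12+O(1/N)$. If $\sqrt{-1}\,x_i$ are the eigenvalues of $\xi$, those of $C_\xi$ are, up to the sign, the products $x_i\,x_l$ with $i<l$ or $i\le l$. Thus $|C_\xi|^2\le\frac12\,(|\xi|^4+\tr\xi^4)$, and (iv) follows from (ii).
\end{proof}

\subsection{Second step: two divergence identities}

From now on we identify $\g$ with the left-invariant vector fields. At each point of $G$, the gradient $\xi=\nabla h$ is then a matrix in $\g$, and $K=\mathrm{Hess}\,h$ is a symmetric endomorphism of $\g$.

\begin{lemma}\label{Lem:Div}
For any smooth function $h$ on $G$,
\begin{align}
e^{-h}\dv\big(e^h\,(\RR K)\,\xi\big)&=\RR K:(K+Z)-2\,\rho^2\,|\xi|^2\,,\label{Div1}\\
e^{-h}\dv\big(e^h\,A\,\xi\big)&=K:\big(3\,A-\tfrac12\,Q\big)+\tr\xi^4\,.\label{Div2}
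\end{align}
\end{lemma}

\begin{proof}
We sum over repeated indices. Write $[E_a,E_b]=c_{abn}\,E_n$. The coefficients $c_{abn}$ are totally antisymmetric and $c_{abn}\,c_{abi}=\kappa\,\delta_{ni}$. The fields $E_a$ are divergence free and satisfy, as differential operators,
\begin{equation}\label{Comm}
c_{abn}\,E_aE_b=\tfrac\kappa2\,E_n\,.
\end{equation}
We have $E_aE_bh=K_{ab}+L_{ab}$ with $L=-\frac12\ad\xi$. Notice that $L\,\xi=0$ and $|L|^2=\frac\kappa4\,|\xi|^2$. Also $\RR L=\frac\kappa2\,L$, because $\mathrm{Cas}=\kappa$ on the adjoint representation. As $(\RR M)_{ai}=c_{abn}\,c_{iln}\,M_{bl}$, the field $(\RR K)\,\xi=\big(\RR(K+L)\big)\,\xi$ has components $c_{abn}\,c_{iln}\,(E_ih)\,(E_bE_lh)$. Its divergence is
\[
(K+L):\RR(K+L)+c_{iln}\,(E_ih)\,c_{abn}\,E_aE_bE_lh\,.
\]
The first term equals $\RR K:K+\frac{\kappa^2}8\,|\xi|^2$. Using~\eqref{Comm} twice, we find that the second one equals $-\frac{\kappa^2}4\,|\xi|^2$. The derivative of the weight adds $\RR K:Z$, and $\kappa^2/8=2\,\rho^2$. This is~\eqref{Div1}.

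The field $A\,\xi$ has components $\tr(\xi^3E_a)$. Its divergence is
\[
(K_{ab}+L_{ab})\,\tr\big((E_b\,\xi^2+\xi\,E_b\,\xi+\xi^2E_b)\,E_a\big)=K:(2\,A+C_\xi)\,,
\]
where the $E_a$ inside the trace are matrices. We get~\eqref{Div2} from~\eqref{QAC} and $A\,\xi\cdot\xi=\tr\xi^4$.
\end{proof}

To compare the various terms, we rescale them as follows:
\[
m:=\frac{|\xi|^2}{\lambda\,d}\,,\qquad\delta:=\frac D{\lambda\,d}\,,\qquad k:=\frac K{\lambda\,\sqrt d}\,,\qquad z:=\frac{Z_1}{\lambda\,\sqrt d}\,,\qquad q:=\frac{Q_2}{\lambda^2\,\sqrt d}\,.
\]
Let $\omega:=\xi/|\xi|$, with $\omega:=0$ where $\xi=0$. Since $\tr K=D-|\xi|^2$, we have $|k_0|=|\delta-m|$. Lemma~\ref{Lem:Algebra}~(iv) becomes
\begin{equation}\label{q}
|q|^2\le4\,m^2+O(1/N)\,\big(m^2+|z|^2\big)\,.
\end{equation}
We divide the integrand of~\eqref{Bochner} by $\lambda^2d$, and the right-hand sides of~\eqref{Div1} and~\eqref{Div2} by $\lambda^3d$. According to Lemma~\ref{Lem:Algebra}, the resulting functions are exactly
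\begin{align*}
\mathsf G&:=|k|^2+\tfrac\rho\lambda\,m=(\delta-m)^2+|k_1|^2+|k_2|^2+\tfrac\rho\lambda\,m\,,\\
\mathsf S&:=\tfrac\kappa\lambda\,\delta\,(\delta-m)+\tfrac\mu\lambda\,\big(|k_1|^2+k_1:z\big)+\tfrac1\lambda\,\RR k_2:k_2+k_2:q-\tfrac{2\,\rho^2}{\lambda^2}\,m\,,\\
\mathsf T&:=\big(3-\tfrac\kappa{2\lambda}\big)\,m\,(\delta-m)+m^2+\tfrac{6\,j-\mu}{2\lambda}\,k_1:z-\tfrac12\,k_2:q+\tfrac j\lambda\,|z|^2\,.
\end{align*}

\begin{corollary}\label{Cor:Identities}
For any smooth function $h$ on $G$, we have $\av{\mathsf S}=\av{\mathsf T}=0$, and
\begin{equation}\label{Scalar}
\av{\mathsf G}=d\av{\delta^2-\tfrac12\,m\,\delta}\,,\qquad\av{m\,\delta}=-\,\frac2{\sqrt d}\av{m\;k\,\omega\cdot\omega}.
\end{equation}
\end{corollary}

\begin{proof}
The first assertion is Lemma~\ref{Lem:Div}, integrated against $e^h$. The first identity in~\eqref{Scalar} is~\eqref{Bochner}. The second one follows from $e^{-h}\dv(e^h\,|\xi|^2\,\xi)=|\xi|^2\,D+2\,K\xi\cdot\xi$.
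\end{proof}

\subsection{Third step: the sharp estimate and rigidity}

\begin{proposition}\label{Prop:Sharp}
If $N$ is large enough, then, for any smooth function $h$ on $G$,
\[
\mathcal D_{5/d}[h]-\lambda\av{|\xi|^2}\ge\frac1{20\,d}\av{|\xi|^4}.
\]
\end{proposition}

\begin{proof}
All errors will be bounded in terms of
\[
\Xi:=\av{|k_2|^2+|z|^2+m^2},
\]
which contains neither $k_0$ nor $k_1$. By~\eqref{q}, $\av{|k_2|\,|q|}=O(\Xi)$. Corollary~\ref{Cor:Identities} shows that
\[
\nu\av{\mathsf G}=\av{\mu\,\mathsf G+(\kappa-\mu)\,\big(\delta^2-\tfrac12\,m\,\delta\big)-\lambda\,\mathsf S}.
\]
On the right-hand side, the terms in $\delta^2$ and in $|k_1|^2$ cancel. The coefficient of $m$ is $\rho\,(\mu+2\,\rho)/\lambda$, which equals $\nu$ by~\eqref{Exact}. We are left with the exact identity
\begin{equation}\label{Key}
\nu\av{\mathsf G-m}=\av{\mu\,|k_2|^2-\RR k_2:k_2-\lambda\,k_2:q-\mu\,k_1:z+\mu\,m^2+\tfrac{\kappa-3\,\mu}2\,m\,\delta}.
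\end{equation}

Let us eliminate $\av{m\,\delta}$ and $\av{k_1:z}$. Splitting $k=k_0+k_1+k_2$ in the second identity of~\eqref{Scalar}, we find that
\[
(d+2)\av{m\,\delta}=2\av{m^2-k_1:z-\sqrt d\;m\;k_2\,\omega\cdot\omega}.
\]
Hence $\av{m\,\delta}=-\frac2{d+2}\av{k_1:z}+O(\Xi/N)$. We insert this in $\av{\mathsf T}=0$. By~\eqref{Ratios}, the resulting coefficient of $\av{k_1:z}$ is $1+O(1/N)$. For large $N$ we can solve for this quantity, and get
\[
\av{k_1:z}=\av{m^2+\tfrac12\,k_2:q-\tfrac12\,|z|^2}+O(\Xi/N)\,,\qquad\av{m\,\delta}=O(\Xi/N)\,.
\]
With Lemma~\ref{Lem:Algebra}~(iii) and~\eqref{Ratios}, identity~\eqref{Key} now gives
\[
\av{\mathsf G-m}=\av{|k_2|^2-\tfrac32\,k_2:q+\tfrac12\,|z|^2}+O(\Xi/N)\,.
\]

By definition, $\mathcal D_\varepsilon[h]=\lambda^2d\av{\mathsf G+\varepsilon\,d\,(\frac12\,m^2-m\,\delta)}$. Therefore
\[
\frac{\mathcal D_{5/d}[h]-\lambda\av{|\xi|^2}}{\lambda^2\,d}=\av{|k_2|^2-\tfrac32\,k_2:q+\tfrac12\,|z|^2+\tfrac52\,m^2}+O(\Xi/N)\,.
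\]
We use $\frac32\,k_2:q\le\frac{15}{16}\,|k_2|^2+\frac35\,|q|^2$ and~\eqref{q}. The right-hand side is at least
\[
\av{\tfrac1{16}\,|k_2|^2+\tfrac12\,|z|^2+\tfrac1{10}\,m^2}+O(\Xi/N)\,,
\]
which is bounded from below by $\Xi/20\ge\av{m^2}/20$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Rigidity}]
Take $N_0$ so large that Propositions~\ref{Prop:Upper} and~\ref{Prop:Sharp} apply. The condition $1\le p\le2-10/d$ means that $\varepsilon=1-p/2\in[5/d,1/2]$. A convex combination of~\eqref{End} and Proposition~\ref{Prop:Sharp} gives $\mathcal D_\varepsilon[h]\ge\lambda\av{|\xi|^2}$. The inequality is strict if $p>1$ and $h$ is not constant. By Lemma~\ref{Lem:Flow}~(i), $\Lambda_p=\lambda$. By Lemma~\ref{Lem:Flow}~(ii), a positive solution of~\eqref{EL} with $p>1$ and $0<\Lambda\le\lambda$ is constant, hence equal to $1$. The second assertion of Theorem~\ref{Thm:Main} is contained in Proposition~\ref{Prop:Upper}.
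\end{proof}

\section{Localized estimates and the logarithmic Sobolev inequality}\label{Sec:LSI}

At $p=2$ the favourable term $\frac12\,\varepsilon\,d\,m^2$ is absent, and the best combination of $\mathsf G$, $\mathsf S$ and $\mathsf T$ depends on the size of $m$. We first show that, for large $N$, the identities $\av{\mathsf S}=\av{\mathsf T}=0$ can be localized in the variable $m$. A smooth nonnegative function on $[0,\infty)$ which is constant on $[1,\infty)$ will be called a \emph{weight}. Let
\[
\Theta:=|k|^2+|z|^2+m^2+m\,.
\]

\begin{lemma}\label{Lem:Local}
For $N$ large, any smooth function $h$ and any weight $w$, we have
\[
\av\Theta=O(1)\av{\mathsf G}\,,\qquad\av{\delta^2}=O(1/N)\av{\mathsf G}\,,\qquad|\av{w(m)\,\mathsf S}|+|\av{w(m)\,\mathsf T}|=O_w(N^{-1/2})\av{\mathsf G}\,.
\]
\end{lemma}

\begin{proof}
Since $|\delta-m|\le|k|$, the second identity of~\eqref{Scalar} gives $\av{m^2}\le3\av{m\,|k|}$, so that $\av{m^2}\le9\av{|k|^2}$. From $\av{\mathsf T}=0$ and~\eqref{q} we get $\av{|z|^2}=O(1)\av{|k|\,|z|+|k|\,m+m^2}$. The first estimate follows by Young's inequality. Then $\av{m\,\delta}=O(1/N)\av{\mathsf G}$, and the second estimate follows from the first identity of~\eqref{Scalar}.

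Let us multiply~\eqref{Div1} and~\eqref{Div2} by $w(m)\,e^h$ and integrate by parts. As $\nabla m=2\,K\xi/(\lambda\,d)$ and $A=\lambda^2m\,\Id+j\,\lambda\,\sqrt d\,z$, we obtain
\[
\av{w(m)\,\mathsf S}=-\,\frac2\lambda\av{m\,w'(m)\;k\,\omega\cdot(\RR k)\,\omega}\,,\qquad\av{w(m)\,\mathsf T}=-\,2\av{m\,w'(m)\;k\,\omega\cdot\Big(\frac m{\sqrt d}\,\omega+\frac j\lambda\,z\,\omega\Big)}.
\]
Only operator norms are involved here. By Lemma~\ref{Lem:Algebra}, $\|\RR k\|\le(\kappa/\sqrt d+\mu/\sqrt j+2)\,|k|=O(\sqrt N)\,|k|$ and $\|z\|\le|z|/\sqrt j$. Since $m\,w'(m)$ is bounded, both integrals are $O_w(N^{-1/2})\av\Theta$.
\end{proof}

For real numbers $\alpha$ and $\beta$, let us define the affine function
\[
\ell_{\alpha,\beta}(m):=\frac{1+\alpha}2+(\beta-c^2)\,m\,,\qquad\mbox{where}\quad c:=\alpha+\frac{1-\beta}2\,.
\]

\begin{proposition}\label{Prop:Local}
Assume that $\alpha^2+\beta^2\le1$ and that $w$ is a weight. For $N$ large and any smooth function $h$,
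\[
\av{w(m)\,\big(\mathsf G-\tfrac12\,|k\,\omega|^2\big)}\ge\av{w(m)\,m\,\ell_{\alpha,\beta}(m)}-O_w(N^{-1/2})\av{\mathsf G}\,.
\]
\end{proposition}

\begin{proof}
Let $r:=k_2-\frac c2\,q$. Using~\eqref{Ratios} and Lemma~\ref{Lem:Algebra}~(iii), we find that, at each point,
\[
\mathsf G-\alpha\,\mathsf S+(1-\beta)\,\mathsf T=\mathsf P+|r|^2-\frac{c^2}4\,|q|^2+\beta\,m^2+\frac{1+\alpha}2\,m+O\Big(\frac\Theta N+\delta^2+m\,|\delta|\Big)\,,
\]
where
\[
\mathsf P:=(1-\alpha)\,|k_1|^2+(1-\alpha-\beta)\,k_1:z+\frac{1-\beta}2\,|z|^2\,.
\]
This quadratic form is nonnegative, because $2\,(1-\alpha)\,(1-\beta)-(1-\alpha-\beta)^2=1-\alpha^2-\beta^2\ge0$.

We claim that $|r|^2$ controls $\frac12\,|k\,\omega|^2$. Indeed, $k-r=k_0+k_1+\frac c2\,q$, with $\|k_0\|\le|k|/\sqrt d$ and $\|k_1\|\le|k|/\sqrt j$. The identity $Q\,\xi=0$ reads
\[
\lambda\,q\,\omega=-\,\frac{\kappa\,m}{\sqrt d}\,\omega-\mu\,z\,\omega\,.
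\]
Hence $|(k-r)\,\omega|^2=O(\Theta/N)$, and $\frac12\,|k\,\omega|^2\le|r|^2+O(\Theta/N)$. Together with~\eqref{q}, this proves that
\[
\mathsf G-\tfrac12\,|k\,\omega|^2\ge m\,\ell_{\alpha,\beta}(m)+\alpha\,\mathsf S-(1-\beta)\,\mathsf T-O\Big(\frac\Theta N+\delta^2+m\,|\delta|\Big)\,.
\]
We multiply by $w(m)\,e^h$, integrate, and apply Lemma~\ref{Lem:Local} and the Cauchy-Schwarz inequality.
\end{proof}

We shall use only the three points $(\alpha,\beta)=(1,0)$, $(\frac45,\frac35)$ and $(\frac35,\frac45)$, which give
\[
\ell_1(m)=1-\tfrac94\,m\,,\qquad\ell_2(m)=\tfrac9{10}-\tfrac25\,m\,,\qquad\ell_3(m)=\tfrac45+\tfrac{31}{100}\,m\,.
\]
Let $g_\star$ be equal to $\ell_1$ on $[0,\frac2{37}]$, to $\ell_2$ on $[\frac2{37},\frac{10}{71}]$, to $\ell_3$ on $[\frac{10}{71},\frac{15}{62}]$, and to $\frac78$ on $[\frac{15}{62},\infty)$. This function is continuous, takes the values $\frac{65}{74}$, $\frac{599}{710}$ and $\frac78$ at the three junctions, and satisfies $g_\star\le\max_i\ell_i$.

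\begin{lemma}\label{Lem:Profile}
For any $m\ge0$, we have $\int_0^m\frac{ds}{g_\star(s)}\le\frac87\,m$.
\end{lemma}

\begin{proof}
The left-hand side minus the right-hand side vanishes at $0$. It first decreases, then increases up to $m=\frac{15}{62}$, and is constant afterwards. At that point the integral is
\[
\frac49\,\log\frac{74}{65}+\frac52\,\log\frac{65\cdot710}{74\cdot599}+\frac{100}{31}\,\log\frac{7\cdot710}{8\cdot599}<0.0577+0.1009+0.1177=0.2763\,,
\]
whereas $\frac87\cdot\frac{15}{62}>0.2764$.
\end{proof}

Instead of the Fisher information, we now differentiate a nonlinear function of the gradient along the heat flow. This device was used for isoperimetric inequalities in~\cite{BaLe}.

\begin{proof}[Proof of Theorem~\ref{Thm:LSI}]
The upper bound was proved in Proposition~\ref{Prop:Upper}. For the lower bound, fix a small $\eta>0$. By mollifying $g_\star$ and lowering it slightly, we obtain a smooth function $g$, independent of $N$ and constant on $[\frac12,\infty)$, such that
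\[
\tfrac45\le(1-\eta)\,g_\star\le g<g_\star\le1\qquad\mbox{and}\qquad g'\le\tfrac13\,.
\]
In particular $2\,m\,g'(m)\le\frac12\,g(m)$ for all $m\ge0$. Let $\Phi(m):=\int_0^mds/g(s)$.

Let $f=u^2=e^h$ be a smooth positive solution of $\partial_tf=\Delta f$ with $\int_Gf=1$. Then $\partial_th=\Delta h+|\xi|^2$. With $\mathcal B:=\partial_t-\Delta-2\,\xi\cdot\nabla$, Bochner's formula gives $\mathcal B\,m=-\,2\,\lambda\,\mathsf G$. An integration by parts shows that $\frac d{dt}\av\psi=\av{\mathcal B\,\psi}$ for any smooth function $\psi$. Since $|\nabla m|^2=4\,\lambda\,m\,|k\,\omega|^2$, we get
\[
-\,\frac d{dt}\av{\Phi(m)}=2\,\lambda\av{\Phi'(m)\,\mathsf G+2\,m\,\Phi''(m)\,|k\,\omega|^2}\ge2\,\lambda\,\mathcal K\,,\qquad\mbox{where}\quad\mathcal K:=\av{\frac{\mathsf G-\frac12\,|k\,\omega|^2}{g(m)}}.
\]

The open sets $\{g<\ell_i\}$ cover $[0,\infty)$, and the third one contains $[\frac12,\infty)$. Let $\chi_1$, $\chi_2$, $\chi_3$ be a subordinate smooth partition of unity, with $\chi_3=1$ on $[1,\infty)$. We apply Proposition~\ref{Prop:Local} to each $\ell_i$ with the weight $\chi_i/g$, and sum over $i$. This gives
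\[
\mathcal K\ge\av m-O_\eta(N^{-1/2})\av{\mathsf G}\,.
\]
As $g\le1$ and $|k\,\omega|^2\le\mathsf G$, we also have $\av{\mathsf G}\le2\,\mathcal K$. Hence $\av m\le(1+\eta)\,\mathcal K$ as soon as $N$ exceeds a value which depends only on $\eta$. It follows that
\[
-\,\frac d{dt}\,\mathcal E_2[u]=\frac{\lambda\,d}2\av m\le-\,(1+\eta)\,\frac d4\;\frac d{dt}\av{\Phi(m)}.
\]
Both $\mathcal E_2[u]$ and $\av{\Phi(m)}$ tend to $0$ as $t\to\infty$. Integrating in time and using Lemma~\ref{Lem:Profile}, we conclude that the initial datum satisfies
\[
\mathcal E_2[u]\le(1+\eta)\,\frac d4\av{\Phi(m)}\le\frac{1+\eta}{1-\eta}\cdot\frac87\cdot\frac d4\av m=\frac{1+\eta}{1-\eta}\cdot\frac8{7\,\lambda}\,\|\nabla u\|_2^2\,.
\]
This inequality extends to $\mathrm H^1(G)$ by homogeneity and approximation. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
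Herbst's argument (see~\cite[Section~5.4]{BGL}) bounds the measure of the set $\{F\ge\int_GF+r\}$ by $e^{-\Lambda_2\,r^2/2}$, so the first assertion follows from Theorem~\ref{Thm:LSI}.

On $\UU(N)$, the matrix entries are eigenfunctions with eigenvalue $N$, hence $\Lambda_p\le N$. For a smooth positive function $u$ on $\UU(N)$, let $u_s(V):=u(e^{is/\sqrt N}\,V)$ for $V\in\SU(N)$, and $v(s):=\|u_s\|_p$. The variable $s$ is the arclength in the central direction, and $v$ is defined on a circle of length $2\pi/\sqrt N$. If a bar denotes the average over this circle, then
\[
\mathcal E_p[u]=\overline{\mathcal E_p[u_s]}+\mathcal E_p[v]\,.
\]
The circle has first eigenvalue $N$, and $\int v''\,v'^2/v=\frac13\int v'^4/v^2\ge0$. The proof of Lemma~\ref{Lem:Flow} therefore gives $N\,\mathcal E_p[v]\le\overline{v'^2}$ for $p<2$, and for $p=2$ by passing to the limit. Moreover $|v'|\le\|\partial_su_s\|_p\le\|\partial_su_s\|_2$. We apply~\eqref{Ineq} to each $u_s$ and conclude using $\Lambda_p(\SU(N))\le N$.
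\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BE}
{\sc D.~Bakry and M.~\'Emery}, {\em Diffusions hypercontractives}, in S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, Berlin, 1985, pp.~177--206.

\bibitem{BGL}
{\sc D.~Bakry, I.~Gentil, and M.~Ledoux}, {\em Analysis and geometry of Markov diffusion operators}, Springer, Cham, 2014.

\bibitem{BaLe}
{\sc D.~Bakry and M.~Ledoux}, {\em L\'evy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math., 123 (1996), pp.~259--281.

\bibitem{Beckner}
{\sc W.~Beckner}, {\em A generalized Poincar\'e inequality for Gaussian measures}, Proc. Amer. Math. Soc., 105 (1989), pp.~397--400.

\bibitem{Biane}
{\sc P.~Biane}, {\em Logarithmic Sobolev inequalities, matrix models and free entropy}, Acta Math. Sin. (Engl. Ser.), 19 (2003), pp.~497--506.

\bibitem{BL}
{\sc T.~Bloom and N.~Levenberg}, {\em Pluripotential energy and large deviation}, Indiana Univ. Math. J., 62 (2013), pp.~523--550.

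\bibitem{DEL}
{\sc J.~Dolbeault, M.~J. Esteban, and M.~Loss}, {\em Nonlinear flows and rigidity results on compact manifolds}, J. Funct. Anal., 267 (2014), pp.~1338--1363.

\bibitem{DELM}
{\sc J.~Dolbeault, M.~J. Esteban, M.~Loss, and M.~Muratori}, {\em Symmetry for extremal functions in subcritical Caffarelli-Kohn-Nirenberg inequalities}, C. R. Math. Acad. Sci. Paris, 355 (2017), pp.~133--154.

\bibitem{GM}
{\sc M.~Gromov and V.~D. Milman}, {\em A topological application of the isoperimetric inequality}, Amer. J. Math., 105 (1983), pp.~843--854.

\bibitem{HP}
{\sc F.~Hiai and D.~Petz}, {\em Large deviations for functions of two random projection matrices}, Acta Sci. Math. (Szeged), 72 (2006), pp.~581--609.

\bibitem{HPU}
{\sc F.~Hiai, D.~Petz, and Y.~Ueda}, {\em Inequalities related to free entropy derived from random matrix approximation}. Preprint arXiv: math/0310453, 2003.

\bibitem{Ji}
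{\sc S.~Ji}, {\em Bounds for the optimal constant of the Bakry-\'Emery $\Gamma_2$ criterion inequality on $\R\mathrm P^{d-1}$}. Preprint arXiv: 2408.13954, 2024.

\bibitem{Matsushima}
{\sc Y.~Matsushima}, {\em On the first Betti number of compact quotient spaces of higher-dimensional symmetric spaces}, Ann. of Math., 75 (1962), pp.~312--330.

\bibitem{MM}
{\sc E.~S. Meckes and M.~W. Meckes}, {\em Spectral measures of powers of random matrices}, Electron. Commun. Probab., 18 (2013), no.~78.

\bibitem{MSY}
{\sc N.~Mok, Y.-T. Siu, and S.-K. Yeung}, {\em Geometric superrigidity}, Invent. Math., 113 (1993), pp.~57--83.

\bibitem{Rothaus}
{\sc O.~S. Rothaus}, {\em Hypercontractivity and the Bakry-Emery criterion for compact Lie groups}, J. Funct. Anal., 65 (1986), pp.~358--367.

\bibitem{SC}
{\sc L.~Saloff-Coste}, {\em Precise estimates on the rate at which certain diffusions tend to equilibrium}, Math. Z., 217 (1994), pp.~641--677.

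\end{thebibliography}
\end{document}
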